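\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[onehalfspacing]{setspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rs}{\mathrel{R^*}}
\newcommand{\Ps}{\mathrel{P^*}}

\title{Convex preferences without transitivity:\\ why there is no Afriat theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shafer's nontransitive consumer has a preference that is complete and convex but need not be transitive. John (2001) found a linear revealed preference test for the case where this preference has a concave representation. Whether his test can be weakened to cover the general, quasiconcave, case has been an open question. We show that no test of this kind exists. With twelve goods and twelve observations, the rationalizable datasets are not described by any finite system of polynomial inequalities, whatever auxiliary unknowns and quantifiers are used. When the numbers of goods and observations vary, testing the model is PSPACE-hard. Both results hold even for tests that may err on the boundary of the rationalizable datasets. Completeness is the source of the difficulty: without it, a simple axiom is necessary and sufficient.
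\end{abstract}

\section{Introduction}

Demand theory does not need transitivity. \citet{sonnenschein71} and \citet{shafer74} showed that a consumer with a complete, continuous and convex preference has a well-defined demand. Shafer represented such a preference by a skew-symmetric \emph{preference function} $r$, with $r(\x,\y)\geq 0$ when the bundle $\x$ is at least as good as $\y$. Utility maximization is the special case $r(\x,\y)=U(\x)-U(\y)$. In that case the theorem of \citet{afriat67} tells us which finite sets of purchases are consistent with the model. In this paper we ask whether there is such a theorem for Shafer's consumer.

The closest result is due to \citet{john01}. He showed that a dataset is rationalized by a preference function that is \emph{concave} in $\x$ if and only if a system of linear inequalities has a solution. Concavity, however, is a cardinal property, and convexity of the preference calls only for quasiconcavity. \citet{aguiar25} show by example that the weak axiom does not suffice for a quasiconcave rationalization. They record as open the question of whether John's condition can be weakened to a characterization. We answer this question, both with and without completeness.\vspace{0.15in}

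\noindent{\bf Incomplete preferences.}\; Suppose that skew-symmetry is relaxed to asymmetry, so that some bundles may be unranked, and that continuity is not imposed. Then the answer is positive and elementary. It is necessary and sufficient that the weak axiom hold between \emph{mixtures} of the observed bundles (Proposition \ref{prop:incomplete}).\vspace{0.15in}

\noindent{\bf No finite test.}\; With completeness the answer is negative, whether or not continuity is imposed. Fix the numbers of goods and observations. The datasets that pass Afriat's or John's test then form a semialgebraic set, and the same is true of any test that can be written with finitely many polynomial inequalities and unknowns. Our main result (Proposition \ref{prop:main}) states that the datasets consistent with Shafer's consumer do not form a semialgebraic set, already with twelve goods and twelve observations. Allowing exponentials and logarithms in the test does not help.\vspace{0.15in}

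\noindent{\bf Complexity.}\; We also show that testing the model is PSPACE-hard (Proposition \ref{prop:pspace}). Unless $\mathrm{NP}=\mathrm{PSPACE}$, neither consistency nor inconsistency can always be established by a short, efficiently checkable certificate, such as a list of Afriat numbers or a revealed preference cycle.\vspace{0.15in}

\noindent{\bf Cusp datasets.}\; Our approach comes from \citet{chen24}. They prove impossibility results for goodness-of-fit indices by studying \emph{cusp datasets}, which lie on the boundary of the rationalizable datasets because some revealed preference comparisons are exact ties. They ask whether a small perturbation can break these ties consistently, and find that it can precisely when there is no cycle of strict comparisons. We ask the same question about datasets on the boundary of John's model. The new feature is that a finite dataset can now produce a continuum of ties, among mixtures that were never purchased. Completeness forces the consumer to rank these mixtures, and convexity carries each ranking on to the next pair. We choose prices so that this process keeps a count. Whether the ties can be broken then depends on whether a counter can reach a given value.\vspace{0.15in}

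\noindent{\bf Related literature.}\; The link between the weak axiom and the nontransitive consumer goes back to \citet{kms76}, whose subject is entire demand functions. \citet{quah06} and \citet{aguiar25} rationalize the weak axiom with preferences that need not be convex, and \citet{keiding13} study smooth nontransitive rationalizations. \citet{quahtang26} characterize the partial rankings that extend to a complete, convex and \emph{transitive} preference, and give an algorithm for checking their condition. Our results show how much depends on transitivity in such problems. The use of semialgebraic sets to obtain revealed preference tests is due to \citet{brown96}. Some tests are known to be NP-complete, for instance that of separability \citep{echenique14}, but these still have short certificates of consistency. Our construction perturbs a skew-symmetric bilinear function of the kind studied by \citet{fishburn82}, and our complexity result relies on \citet{fearnley15}.\vspace{0.15in}

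\noindent{\bf Organization of paper.}\; Section \ref{sec:model} sets out the model and treats incomplete preferences. Section \ref{sec:nofinite} proves that there is no finite test, and Section \ref{sec:complexity} proves PSPACE-hardness. Section \ref{sec:conclusion} concludes. The construction of rationalizing preferences is in the appendix.

\section{Convex nontransitive preferences}\label{sec:model}

There are $L$ goods. A \emph{dataset} $D=(\q^t,\p^t)_{t\leq T}$ lists bundles $\q^t\in\R^L_+\setminus\{\boldsymbol 0\}$ and the prices $\p^t\in\R^L_{++}$ at which they were bought. A preference function $r:\R^L_+\times\R^L_+\to\R$ \emph{rationalizes} $D$ if $r(\q^t,\y)\geq0$ whenever $\p^t\cdot\y\leq\p^t\cdot\q^t$.

We call $r$ \emph{increasing} if $r(\x',\y)>r(\x,\y)$ whenever $\x'\geq\x$ and $\x'\neq\x$. It is \emph{concave} or (\emph{strictly}) \emph{quasiconcave} if $r(\cdot,\y)$ has that property for every $\y$. It is \emph{skew-symmetric} if $r(\x,\y)=-r(\y,\x)$, and \emph{asymmetric} if we never have both $r(\x,\y)>0$ and $r(\y,\x)\geq0$. A skew-symmetric function is asymmetric and represents a complete relation. The following result of \citet{john01} is our benchmark.

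\begin{theorem}[John]
A dataset is rationalized by a continuous, increasing, skew-symmetric and concave preference function if and only if there are numbers $\lambda_t>0$ with
\begin{equation}\label{eq:john}
\lambda_t\,\p^t\cdot(\q^s-\q^t)+\lambda_s\,\p^s\cdot(\q^t-\q^s)\geq0\qquad\text{for all }s,t.
\end{equation}
\end{theorem}

\subsection{Incomplete preferences}

Write $\x\Rs\y$ if $\x$ is a convex combination of bundles $\q^t$ that satisfy $\p^t\cdot\y\leq\p^t\cdot\q^t$. Write $\x\Ps\y$ if it is a convex combination of bundles $\q^t$ that satisfy $\p^t\cdot\y<\p^t\cdot\q^t$. We say that $D$ obeys the \emph{mixture axiom} if there are no $\x$ and $\y$ with $\x\Ps\y$ and $\y\Rs\x$.

This is a weakening of John's condition. Given a violation, multiply \eqref{eq:john} by the weight of $\q^t$ in $\x$ and the weight of $\q^s$ in $\y$, and sum over $s$ and $t$. The resulting left side is negative.

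\begin{proposition}\label{prop:incomplete}
A dataset is rationalized by an increasing, asymmetric and quasiconcave preference function if and only if it obeys the mixture axiom.
\end{proposition}

\begin{proof}
Let $r$ be such a function. By quasiconcavity, $\x\Rs\y$ implies $r(\x,\y)\geq0$. If $\x\Ps\y$ then $\x\Rs\y'$ for some $\y'\gg\y$, so $r(\y,\x)<r(\y',\x)\leq0$. Thus
\begin{equation}\label{eq:strict}
\x\Ps\y\quad\Longrightarrow\quad r(\x,\y)\geq 0>r(\y,\x),
\end{equation}
and the axiom follows.

Conversely, suppose the axiom holds. Define
\[
r(\x,\y)=\max_{\tilde\x:\ \tilde\x\Rs\y}\ \min_{t}\ \p^t\cdot(\x-\tilde\x),
\]
and put $r(\x,\y)=-\exp(-\one\cdot\x)$ if there is no such $\tilde\x$. This function is increasing and concave, and it rationalizes $D$. Suppose $r(\x,\y)\geq0$ and $r(\y,\x)>0$. Then there are $\tilde\x\Rs\y$ and $\tilde\y\Rs\x$ with $\p^t\cdot\tilde\x\leq\p^t\cdot\x$ and $\p^t\cdot\tilde\y<\p^t\cdot\y$ for all $t$. Hence $\tilde\x\Ps\tilde\y$ and $\tilde\y\Rs\tilde\x$, contrary to the axiom.
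\end{proof}

\subsection{Complete preferences}

Versions of Shafer's model differ in their regularity assumptions. We cover them together by using one very demanding and one very permissive notion of rationalization.

\begin{definition}\label{def:rat}
A dataset is \emph{strongly rationalizable} if it is rationalized by a continuous, increasing, skew-symmetric and strictly quasiconcave preference function. It is \emph{weakly rationalizable} if there is a complete relation $\succeq$ on $\R^L_+$, with strict part $\succ$, such that every set $\{\x:\x\succeq\y\}$ is convex and $\x\Ps\y$ implies $\x\succ\y$.
\end{definition}

By \eqref{eq:strict}, a dataset is weakly rationalizable whenever it is rationalized by a function as in Proposition \ref{prop:incomplete} that represents a complete relation. This includes every increasing, skew-symmetric and quasiconcave function.\footnote{Shafer's ordinal formulation also lies between our two notions. There $\succeq$ is complete and continuous, and a proper mixture of two distinct bundles that are weakly better than $\y$ is strictly better than $\y$. If $\q^t$ is best in its budget set, it is then strictly better than every other bundle in that set, and it follows that $\x\Ps\y$ implies $\x\succ\y$.} Adapting a notion of \citet{chen24}, we also forgive errors on the boundary.

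\begin{definition}\label{def:test}
A \emph{test} is a collection of datasets, which are said to pass it. A test is \emph{essentially accurate} if every strongly rationalizable dataset passes, and every dataset that passes is a limit of weakly rationalizable datasets with the same $L$ and $T$.
\end{definition}

The exact test for any of the complete models just mentioned is essentially accurate. So is the zero set of any goodness-of-fit index for one of these models that is essentially accurate in the sense of \citet{chen24}.

Completeness brings a new restriction on the data. A \emph{chain} is a sequence of bundles $\y_0,\dots,\y_k$, with $k\geq1$, such that
\[
\y_0\Ps\y_1,\qquad \y_n\Ps\tfrac12(\y_{n-1}+\y_{n+1})\ \text{ for }0<n<k,\qquad \y_k\Ps\y_{k-1}.
\]

\begin{proposition}\label{prop:chain}
A dataset that contains a chain fails every essentially accurate test.
\end{proposition}

\begin{proof}
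Suppose $\succeq$ is as in Definition \ref{def:rat}. Then $\y_0\succ\y_1$. Let $0<n<k$ and suppose $\y_{n-1}\succ\y_n$. If $\y_{n+1}\succeq\y_n$, convexity gives $\frac12(\y_{n-1}+\y_{n+1})\succeq\y_n$, which the chain rules out. So $\y_n\succ\y_{n+1}$ by completeness. By induction $\y_{k-1}\succ\y_k$, contradicting $\y_k\Ps\y_{k-1}$. Hence the dataset is not weakly rationalizable.

Each $\y_n$ is a mixture of observed bundles. With the weights held fixed, the chain amounts to finitely many strict inequalities that are continuous in the data. So all nearby datasets contain a chain as well.
\end{proof}

\section{There is no finite test}\label{sec:nofinite}

A subset of a Euclidean space is \emph{semialgebraic} if it is a finite union of sets defined by finitely many polynomial equations and inequalities. By the Tarski--Seidenberg theorem, any set defined from semialgebraic sets by logical connectives and quantifiers over real variables is again semialgebraic. A semialgebraic subset of $\R$ is a finite union of points and intervals. These two properties are shared by the sets definable in any \emph{o-minimal structure} on the real field \citep{vandendries98}. One such structure allows the exponential function \citep{wilkie96}.

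\begin{proposition}\label{prop:main}
Fix $L\geq12$, $T\geq12$ and an essentially accurate test. The datasets with $L$ goods and $T$ observations that pass the test do not form a semialgebraic set. Nor is this set definable in any o-minimal structure on the real field.
\end{proposition}

The proof rests on the following family of datasets.

\begin{example}\label{ex:main}
Goods and observations are both indexed by pairs $(v,i)$, where $v$ is an integer modulo $6$ and $i\in\{0,1\}$. Let $\alpha,\eps\in(0,1)$. At observation $(v,i)$ the consumer buys one unit of good $(v,i)$, whose price is $20$, and nothing else. The other prices at this observation are
\begin{align*}
&20-(-1)^v(j-i-\alpha)-\eps&&\text{for good }(v+1,j),\\
&20-(-1)^v(i-j-\alpha)-\eps&&\text{for good }(v-1,j),
\end{align*}
and $21$ for each remaining good. Call this dataset $D(\alpha,\eps)$.

Suppose $\alpha=1/k$ for an integer $k$, and let $\y_n=(1-\frac nk)\q^{(n,0)}+\frac nk\q^{(n,1)}$ for $0\leq n\leq k$. At observation $(n,i)$, the bundle $\y_{n\pm1}$ costs
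\[
20\mp(-1)^n\left(\tfrac nk-i\right)-\eps .
\]
So the midpoint of $\y_{n-1}$ and $\y_{n+1}$ costs $20-\eps$ at both $(n,0)$ and $(n,1)$. The same is true of $\y_1$ at $(0,0)$ and of $\y_{k-1}$ at $(k,1)$. Thus $\y_0,\dots,\y_k$ is a chain, however small $\eps$ is.
\end{example}

It remains to show that $D(\alpha,\eps)$ \emph{is} strongly rationalizable when $1/\alpha$ is not an integer and $\eps$ is small. John's theorem cannot deliver this, since none of these datasets satisfies \eqref{eq:john}.\footnote{Give the unordered pair $\{(v,i),(v+1,j)\}$ the weight $1-\alpha$ if $i=j$ and the weight $2\alpha$ if $(i,j)=(0,1)$. Give all other pairs weight zero. For each $t$, the weighted sum over $s$ of $\p^t\cdot(\q^s-\q^t)$ is $-2\eps$. So the weighted sum of the left sides of \eqref{eq:john} is negative.} We work with a more general family, which we use again in Section \ref{sec:complexity}.

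\subsection{Datasets generated by networks}

\begin{definition}
A \emph{network} consists of the following.
\begin{enumerate}
\item A finite directed graph with node set $V$, with at most one edge between any two nodes and no undirected cycle of length four.
\item For each node $v$, an interval $I_v=[a_v,b_v]$ with $a_v<b_v$, and a sign $\theta_v\in\{-1,1\}$. The two ends of each edge have opposite signs.
\item For each edge $e=(v,w)$, a \emph{gain} $\gamma_e\in\R$ and a \emph{shift} $d_e\in\R$. We require $d_e\neq j-i$ for all endpoints $i$ of $I_v$ and $j$ of $I_w$.
\end{enumerate}
\end{definition}

A network generates datasets with $L=T=2|V|$. Goods and observations are indexed by the pairs $t=(v,i)$ with $i\in\{a_v,b_v\}$. Two goods are \emph{linked} if their nodes are adjacent. They are \emph{remote} if they are distinct and not linked, so the two goods of a single node are remote. For an edge $e=(v,w)$ and goods $t=(v,i)$ and $s=(w,j)$, put
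\[
\omega_{ts}=-\omega_{st}=\theta_v(j-i-d_e),\qquad \gamma_{ts}=\gamma_{st}=\gamma_e .
\]
All other entries of the matrices $\omega$ and $\gamma$ are zero. Fix a number $A\geq2+2\max_t\sum_s(|\omega_{ts}|+|\gamma_{ts}|)$. For $\eps\in[0,1]$, let $D(\eps)$ be the dataset in which $\q^t$ is the $t$th unit vector and
\[
p^t_s=\begin{cases}A+1&\text{if $s$ and $t$ are remote,}\\ A-\omega_{ts}-\eps\gamma_{ts}&\text{otherwise.}\end{cases}
\]
The dataset $D(0)$ plays the role of the cusp. It satisfies \eqref{eq:john} with $\lambda_t=1$, and with equality at every linked pair.

For $z\in I_v$, define the mixture
\[
\x_v(z)=\frac{b_v-z}{b_v-a_v}\,\q^{(v,a_v)}+\frac{z-a_v}{b_v-a_v}\,\q^{(v,b_v)} .
\]
For $t=(v,i)$ we then have
\begin{equation}\label{eq:costs}
\begin{aligned}
\p^t\cdot(\q^t-\x_w(z))&=\theta_v(z-i-d_e)+\eps\gamma_e&&\text{if $e=(v,w)$ is an edge},\\
\p^t\cdot(\q^t-\x_u(z))&=\theta_v(i-z-d_e)+\eps\gamma_e&&\text{if $e=(u,v)$ is an edge}.
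\end{aligned}
\end{equation}

\subsection{When can the ties be broken?}

A \emph{run} is a sequence $(v_n,z_n)_{0\leq n\leq k}$ with $z_n\in I_{v_n}$ such that, for $n\geq1$, the pair $e_n=(v_{n-1},v_n)$ is an edge and $z_n=z_{n-1}+d_{e_n}$. Let $\Gamma_n=\gamma_{e_1}+\dots+\gamma_{e_n}$, with $\Gamma_0=0$. A run between two endpoints with positive total gain is an obstacle to rationalization.

\begin{proposition}\label{prop:run}
Suppose a run has $\Gamma_k>0$, and $z_0$ and $z_k$ are endpoints of $I_{v_0}$ and $I_{v_k}$. Let $\eps\in(0,1]$ and $\zeta_n=\eps(\Gamma_n-n\Gamma_k/k)$. If $z_n+\theta_{v_n}\zeta_n\in I_{v_n}$ for all $n$, then $D(\eps)$ contains a chain.
\end{proposition}

\begin{proof}
Let $\y_n=\x_{v_n}(z_n+\theta_{v_n}\zeta_n)$. Signs alternate along the run, so for $t=(v_n,i)$ equation \eqref{eq:costs} gives
\[
\p^t\cdot(\q^t-\y_{n\pm1})=\pm\big[\theta_{v_n}(z_n-i)-\zeta_n\big]+\eps\Gamma_k/k .
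\]
For $0<n<k$, the average of these two expressions is positive for both values of $i$. Since $\zeta_0=\zeta_k=0$, the bracket vanishes when $(n,i)$ is $(0,z_0)$ or $(k,z_k)$, and in these cases $\y_n=\q^t$. So $\y_0,\dots,\y_k$ is a chain.
\end{proof}

To exclude such runs, we look for a quantity that vanishes at all endpoints and grows faster than the gains. A \emph{potential with margin $\eta>0$} is a family of $C^3$ functions $G_v:\R\to\R$, with bounded first three derivatives, such that $G_v(a_v)=G_v(b_v)=0$ for every node $v$ and
\begin{equation}\label{eq:potential}
G_w(z)-G_v(z-d_e)\geq2(\gamma_e+\eta)\qquad\text{for every edge $e=(v,w)$ and all }z\in I_w .
\end{equation}

\begin{proposition}\label{prop:potential}
There is an absolute constant $c\in\mathbb N$ with the following property. Suppose a network has a potential with margin $\eta$. Let $\Lambda\geq2$ be an upper bound for $T$, $A$, $1/\eta$, all $|a_v|$, $|b_v|$, $1/(b_v-a_v)$ and $|d_e|$, all $1/|\omega_{ts}|$ with $s$ and $t$ linked, and the absolute values of the first three derivatives of every $G_v$. Then $D(\eps)$ is strongly rationalizable for $0<\eps\leq\Lambda^{-c}$.
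\end{proposition}

The proof is in the appendix. It starts from the function $A\,\one\cdot(\x-\y)+\x\cdot\omega\y$, which rationalizes $D(0)$ and is indifferent between $\x_v(z)$ and $\x_w(z+d_e)$. The potential tells us how to break these ties. The resulting correction is not concave, so we add curvature wherever the data leave room for it. We then check that, where there is no room, the correction is concave along the indifference surfaces.

\addtocounter{example}{-1}
\begin{example}[continued]
The dataset $D(\alpha,\eps)$ is generated by the directed cycle on six nodes, with $\theta_v=(-1)^v$, $I_v=[0,1]$, $d_e=\alpha$, $\gamma_e=1$ and $A=20$. If $1/\alpha$ is not an integer, let
\[
G_v(z)=\frac4\alpha\left(z-\frac{\sin^2(\pi z/\alpha)}{\sin^2(\pi/\alpha)}\right)\qquad\text{for every }v.
\]
Then $G_v(0)=G_v(1)=0$ and $G_v(z)-G_v(z-\alpha)=4$, so this is a potential with margin $1$. By Proposition \ref{prop:potential}, $D(\alpha,\eps)$ is strongly rationalizable for all small $\eps>0$.
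\end{example}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $L=T=12$. By Example \ref{ex:main} and Proposition \ref{prop:chain},
\[
\big\{\alpha\in(0,1):D(\alpha,\eps)\text{ fails the test for all }\eps\in(0,1)\big\}=\left\{\tfrac12,\tfrac13,\tfrac14,\dots\right\}.
\]
The map $(\alpha,\eps)\mapsto D(\alpha,\eps)$ is affine. If the passing datasets formed a semialgebraic set, or a set definable in an o-minimal structure, the left side would be a finite union of points and intervals. The right side is not.

For larger $L$, add isolated nodes to the network and discard their observations. If $L$ is odd, also discard one of the new goods. For larger $T$, repeat an observation. These operations preserve both the chains and strong rationalizability, so the same argument applies.
\end{proof}

Thus no axiom that involves only polynomial inequalities and a bounded number of auxiliary bundles can characterize the model, even if the bound depends on $L$ and $T$. Likewise, no goodness-of-fit index with a semialgebraic graph is essentially accurate for it. Example \ref{ex:main} also shows that finite data can tell concave from quasi-concave preference functions, although by Afriat's theorem they cannot tell concave from quasiconcave utility functions.

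\section{The complexity of testing}\label{sec:complexity}

A \emph{bounded one-counter automaton} has a finite set of locations, a bound $b\in\mathbb N$, and a finite set of transitions $(l,d,g_1,g_2,l')$. Here $l$ and $l'$ are locations, and $d$, $g_1$, $g_2$ are integers with $|d|\leq b$ and $0\leq g_1\leq g_2\leq b$. A state is a pair $(l,z)$ with $z\in\{0,\dots,b\}$. The transition leads from $(l,z)$ to $(l',z+d)$ provided $g_1\leq z\leq g_2$ and $0\leq z+d\leq b$. All numbers are written in binary. The following result is from \citet{fearnley15}.

\begin{theorem}[Fearnley and Jurdzi\'nski]\label{thm:FJ}
It is PSPACE-complete to decide whether a given state $(l^*,z^*)$ of a bounded one-counter automaton can be reached from a given initial state $(l_0,0)$.
\end{theorem}

\begin{proposition}\label{prop:pspace}
For every essentially accurate test, it is PSPACE-hard to decide whether a dataset with rational entries passes.
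\end{proposition}

\begin{proof}
Given an automaton, we build a network. Each location is a node with sign $1$. Each transition $(l,d,g_1,g_2,l')$ becomes a directed path of six edges from $l$ to $l'$, through five new nodes with alternating signs. The last edge of the path has shift $d$ and the others have shift $0$. The first new node has the interval $[g_1-\frac13,g_2+\frac13]$. The other nodes of sign $-1$ have the interval $[-\frac13,b+\frac13]$, and all nodes of sign $1$ have the interval $[-\frac12,b+\frac12]$.

Next we add a source and a sink, each with sign $-1$ and interval $[0,\frac14]$. An edge with shift $0$ goes from the source to $l_0$, and an edge with shift $-z^*$ goes from $l^*$ to the sink. Let $M=|V|(b+1)$ and $\eta=1/(4M)$. The edge from the source has gain $\frac12-\eta$, and every other edge has gain $-\eta$. The graph has no undirected cycle shorter than six, and $|\omega_{ts}|\geq\frac16$ for linked goods. So this is a network. Take $A$ to be the least admissible integer.

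Let $Z_v$ be the set of numbers $z$ such that some run leads from $(\text{source},0)$ to $(v,z)$. These numbers are integers. By construction, $Z_{\text{sink}}=\{0\}$ if $(l^*,z^*)$ is reachable, and $Z_{\text{sink}}$ is empty otherwise.

Suppose first that $(l^*,z^*)$ is reachable. A shortest run to $(\text{sink},0)$ has $k\leq M$ edges, so $\Gamma_n\in[\frac14,\frac12]$ for $1\leq n\leq k$. Hence $|\zeta_n|\leq\eps/2$. For $0<n<k$, the integer $z_n$ is at distance at least $\frac13$ from the endpoints of $I_{v_n}$. By Propositions \ref{prop:run} and \ref{prop:chain}, $D(\eps)$ fails the test for every $\eps\in(0,\frac12]$.

Suppose instead that $(l^*,z^*)$ is not reachable. Fix a smooth function $\beta:\R\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $(-\frac13,\frac13)$. Put
\[
G_{\text{source}}(z)=\beta(z)-1,\qquad G_v(z)=\sum_{m\in Z_v}\beta(z-m)\quad\text{for all other }v .
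\]
These functions vanish at the endpoints; for the sink this is because $Z_{\text{sink}}$ is empty. The edge from the source satisfies \eqref{eq:potential} because $0\in Z_{l_0}$.

For any other edge $e=(v,w)$ we need $G_w(z)\geq G_v(z-d_e)$ on $I_w$. If the right side is positive, then $|z-(m+d_e)|<\frac13$ for some $m\in Z_v$. An integer at distance less than $\frac13$ from $I_w$ belongs to $I_w$. So $m+d_e\in Z_w$, and the two sides are equal. Thus we have a potential with margin $\eta$, whose first three derivatives are bounded by an absolute constant.

We can therefore choose $\Lambda$ to be a fixed polynomial in $|V|$ and $b$, and set $\eps=\Lambda^{-c}$. The dataset $D(\eps)$ is computable in time polynomial in the size of the automaton. By Proposition \ref{prop:potential} and the first case, it passes the test if and only if $(l^*,z^*)$ is not reachable. The result follows from Theorem \ref{thm:FJ}, since PSPACE is closed under complement.
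\end{proof}

By contrast, a violation of the mixture axiom has a short certificate. Once we name the observations that enter the two mixtures, the weights can be found by linear programming.

\section{Conclusion}\label{sec:conclusion}

John's condition can be weakened to a simple characterization of quasiconcave preference functions when the preference may be incomplete. For Shafer's consumer, whose preference is complete, no finite system of polynomial inequalities gives a characterization, and testing is PSPACE-hard. Three questions remain. We have not shown that the test is decidable at all. Proposition \ref{prop:main} does not cover fewer than twelve goods. Finally, Proposition \ref{prop:pspace} uses many goods and prices of high precision, so it leaves room for practical methods on coarse data.

\appendix
\section{Appendix: proof of Proposition \ref{prop:potential}}

We construct $r$ on $\mathcal K\times\mathcal K$, where $\mathcal K=[0,2]^T$, and extend it to all bundles in the last step. Write $|\x|=\one\cdot\x$ for a bundle $\x$, and let $\|\cdot\|$ be the Euclidean norm. We may assume $\eta\leq1$.

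The letter $C$ denotes a power of $\Lambda$ with an absolute exponent, and may change from line to line. It never depends on the parameters $\delta$, $N$ and $\eps$. We take
\[
\delta=\Lambda^{-c_0},\qquad N=\delta^{-4},\qquad 0<\eps\leq\delta^9,
\]
where the absolute integer $c_0$ is large enough that $C\delta$ is as small as required at each of the finitely many places below. The proposition then holds with $c=9c_0$.

\subsection{The preference function}

For a node $v$, let $m_v(\x)=x_{(v,a_v)}+x_{(v,b_v)}$. When $m_v(\x)>0$, let
\[
z_v(\x)=\big(a_vx_{(v,a_v)}+b_vx_{(v,b_v)}\big)/m_v(\x)\in I_v .
\]
Let $\chi(m)=\max\{4m-3,0\}^4$. This function is $C^3$ and convex, vanishes for $m\leq\frac34$, and has $\chi(1)=1$. For an edge $e=(v,w)$, put
\[
H_e(z)=G_v(z)+\gamma_e+\eta,\qquad J_e(z)=G_w(z)-G_v(z-d_e)-2(\gamma_e+\eta).
\]
By \eqref{eq:potential}, $J_e\geq0$ on $I_w$. With the abbreviations $m=m_v(\x)$, $z=z_v(\x)$, $\hat m=m_w(\y)$ and $\hat z=z_w(\y)$, define
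\begin{align*}
f_e(\x,\y)={}&\chi(m)\,\hat m\,H_e(z)+m\,\chi(\hat m)\,H_e(\hat z-d_e)+\big(m-\chi(m)\big)\chi(\hat m)\,J_e(\hat z)\\
&-\chi(m)\chi(\hat m)\,H_e\big(z+\theta_v\,\x\cdot\omega\x_w(\hat z)\big).
\end{align*}
Every term involving $z$ has the factor $\chi(m)$, and every term involving $\hat z$ has the factor $\chi(\hat m)$. A term is read as zero when such a factor vanishes. Hence
\[
F(\x,\y)=\sum_e\big[f_e(\x,\y)-f_e(\y,\x)\big]
\]
is a $C^3$ function which, together with its derivatives up to order three, is bounded by $C$ on $\mathcal K\times\mathcal K$. This is the function that breaks the ties.

To supply curvature, let $g(\x)=1+4T-\|\x\|^2$, which is at least $1$ on $\mathcal K$. Let $\ell_t(\x)$ be the vector whose entries are $|\x|-1$ and the numbers $x_s$ with $s$ remote from $t$. Put $\psi_t=\|\ell_t\|^2/g$, and define
\begin{align*}
\Omega(\x,\y)&=A(|\x|-|\y|)+\x\cdot\omega\y,\\
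Q(\x,\y)&=g(\x)\big[(|\y|-1)^2+\Omega(\x,\y)^2\big]-\sum_ty_t\,\psi_t(\x),\\
\Pi(\x,\y)&=Q(\x,\y)-Q(\y,\x).
\end{align*}
Our preference function is
\[
r(\x,\y)=\Omega(\x,\y)+\eps\Big[F(\x,\y)+\frac\eta8\big(g(\x)-g(\y)\big)+N\,\Pi(\x,\y)\Big].
\]
It is $C^3$ and skew-symmetric. It is increasing, because
\[
\partial r/\partial x_t\geq A-2\sum_s|\omega_{ts}|-C\eps N\geq1 .
\]

\subsection{The function $F$ on a segment}

Let $e=(v,w)$. Clearly $f_e=0$ if $m=0$ or $\hat m=0$. If $\x=\x_v(z)$, then $m=1$ and $\x\cdot\omega\x_w(\hat z)=\theta_v(\hat z-z-d_e)$, so
\[
f_e(\x,\y)=\hat m\,\big(G_v(z)+\gamma_e+\eta\big).
\]
If $\y=\x_w(\hat z)$, then $\hat m=1$, so
\[
f_e(\x,\y)=m\big(G_w(\hat z)-\gamma_e-\eta\big)-\chi(m)J_e(\hat z)+\chi(m)\big[H_e(z)-H_e(z+\theta_v\,\x\cdot\omega\y)\big].
\]
For a node $v$, let
\[
n_v(\x)=\sum_{(v,w)}m_w(\x)+\sum_{(u,v)}m_u(\x),\qquad \mu_v(\x)=\sum_{(v,w)}m_w(\x)-\sum_{(u,v)}m_u(\x),
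\]
where the sums run over the edges leaving and entering $v$. Let $t$ be either good of $v$. Summing the formulas above over the edges gives, for all $\x\in\mathcal K$ and $z\in I_v$,
\begin{equation}\label{eq:segment}
\begin{aligned}
F(\x,\x_v(z))={}&-G_v(z)\mu_v(\x)-(\gamma\x)_t-\eta\,n_v(\x)\\
&-\sum_{e=(u,v)}J_e(z)\,\chi(m_u(\x))+E_v\big(\x,\ \x\cdot\omega\x_v(z)\big),
\end{aligned}
\end{equation}
where
\[
E_v(\x,W)=\sum_{e=(u,v)}\chi(m_u(\x))\big[H_e(z_u(\x))-H_e(z_u(\x)+\theta_uW)\big].
\]
We need two bounds on $E_v$. First, $|E_v(\x,W)|\leq C\,n_v(\x)|W|$. Second, since $E_v$ is $C^3$ and $E_v(\cdot,0)=0$, its second derivatives in $\x$ are at most $C|W|$ in absolute value. So if $\x$ and $W$ vary affinely, at speeds at most $C$, then
\begin{equation}\label{eq:E}
|E_v''|\leq C\big(|W|+|W'|\big),
\end{equation}
where primes denote derivatives along the path.

\subsection{Strict quasiconcavity}

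Fix $\x,\y\in\mathcal K$ and a unit vector $\h$. From now on, primes denote derivatives with respect to $\x$ in the direction $\h$. We show that $r'=0$ implies $r''<0$. This gives strict quasiconcavity, since $r(\cdot,\y)$ can then never attain its minimum over a segment at an interior point. The use of a large multiple of a penalty for this purpose follows \citet{debreu52}.

Suppose $r'=0$. Then $|\Omega'|\leq C\eps N$. Since $\ell_t$ is affine and $g''=-2$,
\[
\psi_t''=\frac2g\Big\|\ell_t'-\frac{g'}g\ell_t\Big\|^2+\frac{2\|\ell_t\|^2}{g^2}\geq\frac{\|\ell_t\|^2+\|\ell_t'\|^2}{C}.
\]
Also $(g\Omega^2)''\leq-2\Omega^2+C|\Omega'|$, and $-Q(\y,\x)$ is concave in $\x$. Therefore $\Pi''\leq-Z/C+C|\Omega'|$, where
\[
Z=(|\y|-1)^2+\Omega^2+\sum_ty_t\big(\|\ell_t\|^2+\|\ell_t'\|^2\big).
\]
As $\Omega''=0$ and $\eps N^2\leq\delta$, we obtain
\begin{equation}\label{eq:second}
r''/\eps\leq F''-\frac\eta4-\frac{NZ}C+C\delta .
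\end{equation}
If $Z\geq\delta^3$, then $NZ\geq1/\delta$ and the right side is negative. So assume $Z<\delta^3$. By \eqref{eq:second} it suffices to prove that $F''\leq C\delta$.

Both $\big||\y|-1\big|$ and $|\Omega|$ are at most $\delta$. So $Y=\{t:y_t\geq\delta\}$ is nonempty. For $t\in Y$ we have $\|\ell_t\|\leq\delta$ and $\|\ell_t'\|\leq\delta$. Let $X$ be the set of goods that are remote from no member of $Y$. Then $\big||\x|-1\big|$ and $|\one\cdot\h|$ are at most $\delta$, and so are $x_s$ and $|h_s|$ for $s\notin X$.

We now move each of $\x$, $\y$ and $\h$ by at most $C\delta$, so that $\x$ and $\y$ become probability vectors supported in $X$ and $Y$ respectively, and $\h$ becomes a unit vector supported in $X$ with $\one\cdot\h=0$. In particular, $X$ has at least two elements. The move changes $F''$ by at most $C\delta$. The bounds on $\Omega$ and $\Omega'$ show that, after the move,
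\begin{equation}\label{eq:tie}
|\x\cdot\omega\y|\leq C\delta,\qquad|\h\cdot\omega\y|\leq C\delta .
\end{equation}
There are three cases.

\vspace{7pt}\noindent\emph{Case 1: $Y$ is contained in the goods of one node $v$.} Then $\y=\x_v(z)$ for some $z\in I_v$. By \eqref{eq:segment}, $F(\cdot,\y)$ is a concave function plus the term $E_v$. So $F''\leq C\delta$ by \eqref{eq:E} and \eqref{eq:tie}.

\vspace{7pt}\noindent\emph{Case 2: $X$ is contained in the goods of one node $v$.} Then $X$ consists of both goods of $v$. These are remote from each other, so every good in $Y$ is linked to them, and $n_v(\y)=1$. We have $\x=\x_v(z)$ for some $z$, and moving in the direction $\h$ changes $z$ at speed $(b_v-a_v)/\sqrt2$. From the definition of $\omega$,
\[
\frac{d}{dz}\,\x_v(z)\cdot\omega\y=-\theta_v\,\mu_v(\y),
\]
so \eqref{eq:tie} gives $|\mu_v(\y)|\leq C\delta$. Hence $m_u(\y)\leq\frac12(1-\mu_v(\y))<\frac34$ for every edge $(u,v)$. All terms involving $\chi$ therefore vanish in formula \eqref{eq:segment} for $F(\y,\x_v(z))$. By skew-symmetry, $F(\x_v(z),\y)$ equals $G_v(z)\mu_v(\y)$ plus a term that does not depend on $z$. So $F''\leq C\delta$.

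\vspace{7pt}\noindent\emph{Case 3: $X$ and $Y$ each meet at least two nodes.} Every node meeting $X$ is equal or adjacent to every node meeting $Y$. Let $v\neq w$ meet $X$. If they were not adjacent, two nodes meeting $Y$ would complete an undirected cycle of length four. So they are adjacent. The graph has no triangles, so the nodes meeting $Y$ are exactly $v$ and $w$. For the same reason, no other node meets $X$.

The two goods of a node are remote, so $X=Y=\{t,s\}$ for two linked goods $t$ and $s$. Then $\h=\pm(\q^t-\q^s)/\sqrt2$, and
\[
|\h\cdot\omega\y|=\frac{|\omega_{ts}|}{\sqrt2}\geq\frac1{2\Lambda}.
\]
This contradicts \eqref{eq:tie}, so the case does not arise.

\subsection{Rationalization}

Fix $t=(v,i)$ and $\y\in\mathcal K$ with $\sigma=\p^t\cdot(\q^t-\y)\geq0$. Put $n=n_v(\y)$ and $\xi=|\y|-1$, and let $\rho$ be the sum of $y_s$ over the goods $s$ remote from $t$. Writing $\Omega$ for $\Omega(\q^t,\y)$, the definitions of $\Omega$ and $\p^t$ give
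\begin{equation}\label{eq:Omega}
\Omega=(\omega\y)_t-A\xi=\sigma+\rho-\eps(\gamma\y)_t .
\end{equation}
In particular, $|\Omega|\leq\sigma+\rho+C\eps n$.

We bound the other terms of $r$ in turn. Recall that $\q^t=\x_v(i)$, $G_v(i)=0$ and $J_e(i)\geq0$ for edges $e$ entering $v$. So \eqref{eq:segment} and the first bound on $E_v$ give
\[
F(\q^t,\y)\geq(\gamma\y)_t+\eta n-Cn|(\omega\y)_t|\geq(\gamma\y)_t+\eta n-C|\Omega|-Cn|\xi| .
\]
Next, $|(\omega\y)_t|\leq An$, so \eqref{eq:Omega} gives $\xi\geq-n-|\Omega|$. Therefore
\[
g(\q^t)-g(\y)=\|\y\|^2-1\geq2(y_t-1)=2(\xi-n-\rho)\geq-4n-2\rho-2|\Omega| .
\]
Finally, $\psi_s(\q^t)$ is at most $1$ if $s$ is remote from $t$, and is zero otherwise. So
\[
\Pi(\q^t,\y)\geq\xi^2-\rho-C|\Omega| .
\]
Adding these bounds, and using \eqref{eq:Omega} and $N\xi^2-Cn|\xi|\geq-Cn/N$, we get
\begin{align*}
r(\q^t,\y)&\geq\sigma+\rho+\eps\Big[\frac\eta2\,n-\frac{Cn}N-CN(\rho+|\Omega|)\Big]\\
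&\geq(\sigma+\rho)(1-C\eps N)+\eps n\Big(\frac\eta2-\frac CN-C\eps N\Big)\geq0 .
\end{align*}

\subsection{Extension to all bundles}

Let $\phi(x)=x$ for $0\leq x\leq1$ and $\phi(x)=2-1/x$ for $x\geq1$. This function is continuous, concave and strictly increasing, with values in $[0,2)$. Apply it to bundles coordinate by coordinate, and put
\[
\bar r(\x,\y)=r\big(\phi(\x),\phi(\y)\big)\qquad\text{for }\x,\y\in\R^T_+ .
\]
Then $\bar r$ is continuous, increasing and skew-symmetric. For $\x\neq\tilde\x$ and $\lambda\in(0,1)$, we have $\phi(\x)\neq\phi(\tilde\x)$ and
\[
\phi\big(\lambda\x+(1-\lambda)\tilde\x\big)\geq\lambda\phi(\x)+(1-\lambda)\phi(\tilde\x).
\]
Since $r$ is increasing and strictly quasiconcave, $\bar r$ is strictly quasiconcave. Lastly, $\phi(\q^t)=\q^t$ and $\phi(\y)\leq\y$. So if $\y$ is affordable at observation $t$, then so is $\phi(\y)$, and $\bar r(\q^t,\y)\geq0$. Thus $D(\eps)$ is strongly rationalizable.\qed

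\begin{thebibliography}{99}

\bibitem[Afriat(1967)]{afriat67}
Afriat, S.~N. (1967). The construction of utility functions from expenditure data. \emph{International Economic Review} 8, 67--77.

\bibitem[Aguiar et al.(2025)]{aguiar25}
Aguiar, V.~H., P.~Hjertstrand, R.~Serrano, and O.~Evren (2025). A rationalization of the weak axiom of revealed preference. arXiv:1906.00296, version of November 2025.

\bibitem[Brown and Matzkin(1996)]{brown96}
Brown, D.~J. and R.~L. Matzkin (1996). Testable restrictions on the equilibrium manifold. \emph{Econometrica} 64, 1249--1262.

\bibitem[Chen, Lanier, and Quah(2024)]{chen24}
Chen, Y., J.~Lanier, and J.~K.-H. Quah (2024). Goodness-of-fit and utility estimation: what's possible and what's not. arXiv:2405.08464.

\bibitem[Debreu(1952)]{debreu52}
Debreu, G. (1952). Definite and semidefinite quadratic forms. \emph{Econometrica} 20, 295--300.

\bibitem[Echenique(2014)]{echenique14}
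Echenique, F. (2014). Testing for separability is hard. Working paper, California Institute of Technology.

\bibitem[Fearnley and Jurdzi\'nski(2015)]{fearnley15}
Fearnley, J. and M.~Jurdzi\'nski (2015). Reachability in two-clock timed automata is PSPACE-complete. \emph{Information and Computation} 243, 26--36.

\bibitem[Fishburn(1982)]{fishburn82}
Fishburn, P.~C. (1982). Nontransitive measurable utility. \emph{Journal of Mathematical Psychology} 26, 31--67.

\bibitem[John(2001)]{john01}
John, R. (2001). The concave nontransitive consumer. \emph{Journal of Global Optimization} 20, 297--308.

\bibitem[Keiding and Tvede(2013)]{keiding13}
Keiding, H. and M.~Tvede (2013). Revealed smooth nontransitive preferences. \emph{Economic Theory} 54, 463--484.

\bibitem[Kihlstrom, Mas-Colell, and Sonnenschein(1976)]{kms76}
Kihlstrom, R., A.~Mas-Colell, and H.~Sonnenschein (1976). The demand theory of the weak axiom of revealed preference. \emph{Econometrica} 44, 971--978.

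\bibitem[Quah(2006)]{quah06}
Quah, J.~K.-H. (2006). Weak axiomatic demand theory. \emph{Economic Theory} 29, 677--699.

\bibitem[Quah and Tang(2026)]{quahtang26}
Quah, J.~K.-H. and R.~Tang (2026). Revealed convex preference. arXiv:2610.34771.

\bibitem[Shafer(1974)]{shafer74}
Shafer, W.~J. (1974). The nontransitive consumer. \emph{Econometrica} 42, 913--919.

\bibitem[Sonnenschein(1971)]{sonnenschein71}
Sonnenschein, H. (1971). Demand theory without transitive preferences, with applications to the theory of competitive equilibrium. In J.~S. Chipman et al. (eds.), \emph{Preferences, Utility, and Demand}. Harcourt Brace Jovanovich.

\bibitem[van den Dries(1998)]{vandendries98}
van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.

\bibitem[Wilkie(1996)]{wilkie96}
Wilkie, A.~J. (1996). Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{Journal of the American Mathematical Society} 9, 1051--1094.

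\end{thebibliography}

\end{document}
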